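\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Burkholder inequality]{A short proof of the sharp noncommutative Burkholder inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao, Os\k ekowski, Wu and Zuo recently showed that the noncommutative Burkholder inequality holds with a constant of the optimal order $p/\log p$. We give a short proof by duality, which uses neither stopping projections nor exponential estimates. It yields the constant $46p/\log p$ for all $p\geq 2$, as well as a version with $O(\sqrt p)$ in front of the conditioned square functions and $O(p)$ in front of the diagonal term.
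\end{abstract}

\maketitle

\section{Introduction}
This note gives an elementary proof of Burkholder's inequality for noncommutative martingales, with the best order of the constant. We begin with the classical background. For $2\leq p<\infty$, every martingale difference sequence $(d_k)$ satisfies
\begin{equation}\label{classical}
\Big\|\sum_k d_k\Big\|_p\leq B_p\bigg\{\Big\|\Big(\sum_k\mathbb E_{k-1}d_k^2\Big)^{1/2}\Big\|_p+\Big(\sum_k\|d_k\|_p^p\Big)^{1/p}\bigg\}.
\end{equation}
This is due to Rosenthal \cite{Ro} for independent variables and to Burkholder \cite{Bu} in general. The best $B_p$ grows like $p/\log p$, as was shown in these two settings by Johnson, Schechtman and Zinn \cite{JSZ} and by Hitczenko \cite{Hi}, respectively. Pinelis \cite{Pi} later found a one-parameter family of estimates in which the two terms carry different constants.

Following the work of Pisier and Xu \cite{PX} on square functions, Junge and Xu \cite{JX} extended \eqref{classical} to noncommutative martingales. Randrianantoanina \cite{Ra} obtained $B_p=O(p)$ and asked about the optimal order; see also \cite{JX2}. The question was answered by Jiao, Os\k ekowski, Wu and Zuo \cite{JOWZ}.

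To state their result, let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $(\M_k)_{k\geq1}$ be a filtration of $\M$, with trace preserving conditional expectations $\E_k$, and put $\E_0=\E_1$. For a martingale difference sequence $(d_k)_{k\geq 1}$, write
\[
s_c=\Big(\sum_{k}\E_{k-1}|d_k|^2\Big)^{1/2},\quad
s_r=\Big(\sum_{k}\E_{k-1}|d_k^*|^2\Big)^{1/2},\quad
\Delta=\Big(\sum_{k}\|d_k\|_p^p\Big)^{1/p}.
\]
The following is the main theorem of \cite{JOWZ}, where the numerical constant is left unspecified.

\begin{theorem}\label{main}
If $2\leq p<\infty$ and $(d_k)_{k\geq1}$ is the difference sequence of an $L^p$-bounded martingale, then
\[
\Big\|\sum_{k=1}^\infty d_k\Big\|_p\leq 46\,\frac{p}{\log p}\big\{\|s_c\|_p+\|s_r\|_p+\Delta\big\}.
\]
The order $p/\log p$ cannot be improved as $p\to\infty$.
\end{theorem}

We deduce it from a family of estimates modelled on that of Pinelis.

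\begin{theorem}\label{family}
Under the same assumptions, for every $\gamma\geq1$,
\[
\Big\|\sum_{k=1}^\infty d_k\Big\|_p\leq 23\Big\{\sqrt\gamma\,e^{p/(2\gamma)}\max\big(\|s_c\|_p,\|s_r\|_p\big)+\gamma\Delta\Big\}.
\]
\end{theorem}

The choice $\gamma=p$ gives the orders $\sqrt p$ and $p$. Junge and Zeng obtained these orders for independent operators in \cite{JZ1}, and asked for a martingale counterpart in \cite{JZ2}.

The proof in \cite{JOWZ} derives a Bennett-type bound from the triple Golden--Thompson inequality, applies it to martingales truncated and stopped by Cuculescu projections at each dyadic level, and then recombines the levels. We leave the given martingale untouched and test it against a positive martingale $(y_k)$ in $L^q$, where $q=p/(p-1)$. For a large number $M$, we expand the square in
\[
My_{k-1}+(y_k-y_{k-1})=\big((My_{k-1})^{1/2}+\delta_k\big)^2.
\]
This splits $y_k-y_{k-1}$ into two terms linear in $\delta_k$, which are paired with the conditioned square function, and the term $\delta_k^2$, which is paired with $\Delta$. All that is needed about $(y_k)$ comes from Taylor's formula for $\tau(y_k^q)-\tau(y_{k-1}^q)$. The logarithmic gain is the integral $\int_{1/M}^1dt/t$ in that formula.

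Several ingredients have precedents. The splitting plays the role of a Davis decomposition (cf.\ \cite{Pe}). Deriving $L^p$ bounds from the increments of a $q$-th moment is a known method in concentration theory \cite{BBLM}. Gao, Junge, Xu and Zhang \cite{GJXZ} use it for quantum Markov semigroups, with a Cauchy--Schwarz inequality involving the same weight $y^{2-q}$ as ours. The divergence in Section 2 and its treatment by left and right multiplications are standard \cite{LR,PV}. For related uses with conditional expectations, see \cite{RX,XZ}.

Section 2 contains the properties of this divergence. In Section 3 we prove a weighted bound for the conditioned square function, and in Section 4 we estimate the operators $\delta_k$. Both theorems are proved in Section 5.

\section{Preliminaries}
We write $L^p$ for the noncommutative Lebesgue space of $(\M,\tau)$, with norm $\|x\|_p=\tau(|x|^p)^{1/p}$, and $\PP$ for the set of positive invertible elements of $\M$. Apart from H\"older's inequality and the basic properties of traces and conditional expectations, we use two classical facts, valid for $0\leq\theta\leq1$.
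\begin{itemize}
\item \emph{The L\"owner--Heinz inequality} \cite{Ped}. If $0\leq a\leq b$ are bounded operators on a Hilbert space, then $a^\theta\leq b^\theta$. Hence $b^{-\theta}\leq a^{-\theta}$ if $a$ is invertible.
\item \emph{Jensen's inequality} \cite{Ch}. If $a\in\PP$, then $\E_k(a^\theta)\leq(\E_ka)^\theta$.
\end{itemize}

For $a,b\in\PP$, let $L_b\xi=b\xi$ and $R_a\xi=\xi a$. These are commuting positive invertible operators on the Hilbert space $L^2$. They depend linearly and monotonically on $b$ and $a$, and $L_b^\theta R_a^\eta\xi=b^\theta\xi a^\eta$ for real $\theta,\eta$. For $1<r\leq2$, put $\Phi_r(\beta,\alpha)=\beta^r-\alpha^r-r\alpha^{r-1}(\beta-\alpha)$, and define the Bregman divergence
\[
D_r(b,a)=\tau\big(b^r-a^r-ra^{r-1}(b-a)\big)=\langle\Phi_r(L_b,R_a)\one,\one\rangle .
\]
Apply Taylor's formula for $\Phi_r$ to the commuting pair $(L_b,R_a)$. Since $(L_b-R_a)\one=b-a$, we get
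\begin{equation}\label{taylor}
D_r(b,a)=r(r-1)\int_0^1(1-t)\big\langle(tL_b+(1-t)R_a)^{r-2}(b-a),\,b-a\big\rangle\,dt\geq0.
\end{equation}

\begin{lemma}\label{div}
Let $a,b\in\PP$ and $1<q\leq r\leq2$.
\begin{enumerate}[\rm (i)]
\item If $a\in\M_k$, then $\tau(b^r)-\tau((\E_kb)^r)\leq D_r(b,a)$, with equality for $a=\E_kb$.
\item If $c\in\M$ is positive, then $D_r(b+c,a+c)\leq D_r(b,a)$.
\item $D_r(b^{q/r},a^{q/r})\leq\frac{r-1}{q-1}D_q(b,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the right side minus the left side equals $D_r(\E_kb,a)\geq0$. Item (ii) follows from \eqref{taylor} and the L\"owner--Heinz inequality, as $-1<r-2\leq0$. For (iii), the joint functional calculus of $(L_b,R_a)$ and homogeneity reduce the claim to the nonnegativity, for $\beta>0$, of
\[
(r-1)\Phi_q(\beta,1)-(q-1)\Phi_r(\beta^{q/r},1)=(r-q)\beta^q+r(q-1)\beta^{q/r}-q(r-1)\beta .
\]
This is the weighted arithmetic--geometric mean inequality, because
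\[
(r-q)+r(q-1)=q(r-1)=(r-q)q+r(q-1)\tfrac qr.\qedhere
\]
\end{proof}

From now on, $2\leq p<\infty$ and $q=p/(p-1)$. We fix an integer $N\geq2$ and an operator $y\in\PP$ with $\|y\|_q\leq1$, and set $y_k=\E_ky\in\PP$. By Lemma \ref{div}(i),
\begin{equation}\label{budget}
\tau(y_1^q)+\sum_{k=2}^ND_q(y_k,y_{k-1})=\tau(y_N^q)\leq1.
\end{equation}

\section{A weighted estimate}
In this section we bound the conditioned square function against the weights $y_{k-1}^{2-q}$, with a constant independent of $p$. The point is that a fractional power of $(y_k)$ lies below a martingale of comparable norm.

\begin{lemma}\label{majorant}
For $q\leq r\leq2$, there is a martingale $(m_k)_{1\leq k\leq N}$ in $\PP$ such that $y_k^{q/r}\leq m_k$ for all $k$, and $\tau(m_N^r)\leq\frac{r-1}{q-1}$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $z_k=y_k^{q/r}$ is a supermartingale. We take its Doob decomposition:
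\[
m_k=z_k+c_k,\qquad c_1=0,\qquad c_k=\sum_{j=2}^k(z_{j-1}-\E_{j-1}z_j).
\]
Then $(m_k)$ is a martingale, and $0\leq c_k\in\M_{k-1}$ for $k\geq2$. The three parts of Lemma \ref{div}, used in order, give
\begin{align*}
\tau(m_k^r)-\tau(m_{k-1}^r)&\leq D_r(z_k+c_k,\,z_{k-1}+c_k)\\
&\leq D_r(z_k,z_{k-1})\leq\frac{r-1}{q-1}D_q(y_k,y_{k-1}).
\end{align*}
Now sum over $k$, and use $m_1^r=y_1^q$ and \eqref{budget}.
\end{proof}

\begin{proposition}\label{weighted}
Let $d_2,\ldots,d_N\in L^p$ be self-adjoint. Put $\sigma_k=\E_{k-1}(d_k^2)$ and $s=(\sum_{k=2}^N\sigma_k)^{1/2}$. Then
\begin{equation}\label{eq:weighted}
\sum_{k=2}^N\tau(y_{k-1}^{2-q}d_k^2)=\sum_{k=2}^N\tau(y_{k-1}^{2-q}\sigma_k)\leq4\|s\|_p^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $p\geq4$. We apply Lemma \ref{majorant} with $r=p/(p-2)$, for which $q/r=2-q$ and $\frac{r-1}{q-1}=\frac{2(p-1)}{p-2}\leq3$. Since $\sigma_k=\E_{k-1}\sigma_k\geq 0$, the sum in \eqref{eq:weighted} is at most
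\[
\sum_{k=2}^N\tau(m_{k-1}\sigma_k)=\tau(m_Ns^2)\leq\|m_N\|_r\|s^2\|_{p/2}\leq3\|s\|_p^2.
\]

For $2\leq p<4$ we take $r=2$, so that $\|m_N\|_2^2\leq p-1\leq3$. Here we need the $L^2$ case of Junge's Doob inequality \cite{Ju}, which has the following direct proof. Put $w_0=0$ and $w_k=w_{k-1}+(m_k-w_{k-1})_+\in\M_k$. The sequence $(w_k)$ increases. Also, $w_k-m_k=(m_k-w_{k-1})_-$ is positive, and its product with $dw_k=w_k-w_{k-1}$ is zero. Thus $m_k\leq w_N$ and
\[
\|w_N\|_2^2\leq2\sum_{k=1}^N\tau(w_k\,dw_k)=2\sum_{k=1}^N\tau(m_k\,dw_k)=2\tau(m_Nw_N).
\]
It follows that $\|w_N\|_2\leq2\|m_N\|_2\leq4$. Raise $y_k^{q/2}\leq w_N$ to the power $\theta=2(p-2)/p\in[0,1]$ to get $y_k^{2-q}\leq w_N^\theta$. The sum in \eqref{eq:weighted} is therefore at most $\tau(w_N^\theta s^2)\leq\|w_N\|_2^\theta\|s\|_p^2\leq4\|s\|_p^2$.
\end{proof}

\section{A square root decomposition}
We now split the differences of the test martingale and estimate the pieces. Fix $\gamma\geq1$ and put $M=e^{1+p/\gamma}$. For $2\leq k\leq N$, define
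\[
a_k=My_{k-1},\qquad b_k=y_k+(M-1)y_{k-1},\qquad\delta_k=b_k^{1/2}-a_k^{1/2}.
\]
Expanding $b_k=(a_k^{1/2}+\delta_k)^2$, we obtain
\begin{equation}\label{split}
y_k-y_{k-1}=b_k-a_k=a_k^{1/2}\delta_k+\delta_ka_k^{1/2}+\delta_k^2 .
\end{equation}

\begin{proposition}\label{pieces}
We have
\[
\sum_{k=2}^N\tau(a_k^{q-1}\delta_k^2)\leq2\gamma M^{q-1}\qquad\text{and}\qquad\sum_{k=2}^N\|\delta_k^2\|_q^q\leq\gamma(6M)^{q-1}.
\]
\end{proposition}

\begin{proof}
Fix $k$ and drop it from $a_k$, $b_k$ and $\delta_k$. Put $h=b-a$ and $Q=\tau(b^{q-1}\delta^2)$. As $M\geq2$, we have $a\leq2b$, and hence $\delta^2\leq2(a+b)\leq6b$. By the L\"owner--Heinz inequality,
\[
\tau(a^{q-1}\delta^2)\leq2Q,\qquad\|\delta^2\|_q^q=\tau\big((\delta^2)^{q-1}\delta^2\big)\leq6^{q-1}Q.
\]
In view of \eqref{budget}, it remains to prove that
\begin{equation}\label{key}
Q\leq\gamma M^{q-1}D_q(y_k,y_{k-1}).
\end{equation}

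Observe that $h=b^{1/2}\delta+\delta a^{1/2}=(L_b^{1/2}+R_a^{1/2})\delta$. Since $\beta^{q-1}\leq(\beta+\alpha)^{q-2}(\sqrt\beta+\sqrt\alpha)^2$ for $\alpha,\beta>0$, the joint functional calculus gives
\[
Q=\langle L_b^{q-1}\delta,\delta\rangle\leq\langle(L_b+R_a)^{q-2}h,h\rangle .
\]
If $1/M\leq t\leq1$, then $ty_k\leq tb$ and $(1-t)y_{k-1}\leq ta$, so
\[
tL_{y_k}+(1-t)R_{y_{k-1}}\leq t(L_b+R_a).
\]
Taking the power $q-2\in(-1,0]$ reverses this inequality. As $h=y_k-y_{k-1}$, formula \eqref{taylor} yields
\begin{align*}
D_q(y_k,y_{k-1})&\geq q(q-1)\,Q\int_{1/M}^1(1-t)t^{q-2}\,dt\\
&\geq\frac{Q}{pM^{q-1}}\int_{1/M}^1\frac{1-t}{t}\,dt\geq\frac{Q(\log M-1)}{pM^{q-1}}=\frac{Q}{\gamma M^{q-1}}.
\end{align*}
This is \eqref{key}.
\end{proof}

\section{Proof of the main result}
It remains to pair the decomposition \eqref{split} with the given martingale.

\begin{proof}[Proof of Theorem \ref{family}]
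Assume first that the $d_k$ are self-adjoint. Let $x=\sum_{k=2}^Nd_k$, and let $s$ be as in Proposition \ref{weighted}. For $k\geq2$ we have $\tau(d_ky)=\tau(d_k(y_k-y_{k-1}))$. So \eqref{split} and H\"older's inequality give
\begin{align*}
|\tau(d_ky)|&\leq2|\tau(d_ka_k^{1/2}\delta_k)|+|\tau(d_k\delta_k^2)|\\
&\leq2\|d_ka_k^{(2-q)/2}\|_2\|a_k^{(q-1)/2}\delta_k\|_2+\|d_k\|_p\|\delta_k^2\|_q\\
&=2\big(M^{2-q}\tau(y_{k-1}^{2-q}d_k^2)\big)^{1/2}\tau(a_k^{q-1}\delta_k^2)^{1/2}+\|d_k\|_p\|\delta_k^2\|_q.
\end{align*}
We sum over $k$, using H\"older's inequality for sequences and Propositions \ref{weighted} and \ref{pieces}:
\begin{align*}
|\tau(xy)|&\leq2\big(4M^{2-q}\|s\|_p^2\big)^{1/2}\big(2\gamma M^{q-1}\big)^{1/2}+\big(\gamma(6M)^{q-1}\big)^{1/q}\Delta\\
&=(32\gamma M)^{1/2}\|s\|_p+(6M)^{1/p}\gamma^{1/q}\Delta\\
&\leq11\big\{\sqrt\gamma\,e^{p/(2\gamma)}\|s\|_p+\gamma\Delta\big\}.
\end{align*}
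The last step uses $\sqrt{32e}<11$ and $(6M)^{1/p}\leq e\sqrt{6e}<11$. By density, the bound holds for every positive $y$ in the unit ball of $L^q$. Taking for $y$ the normalized operators $x_+^{p-1}$ and $x_-^{p-1}$, when they are nonzero, we obtain
\begin{equation}\label{sa}
\|x\|_p\leq\|x_+\|_p+\|x_-\|_p\leq22\big\{\sqrt\gamma\,e^{p/(2\gamma)}\|s\|_p+\gamma\Delta\big\}.
\end{equation}

In the general case, apply \eqref{sa} to the self-adjoint differences $\left(\begin{smallmatrix}0&d_k\\d_k^*&0\end{smallmatrix}\right)$ in $M_2(\M)$, with the normalized trace and the filtration $(M_2(\M_k))$. This embedding preserves $L^p$-norms, and the new operator $s$ satisfies $s^2\leq\operatorname{diag}(s_r^2,s_c^2)$. Hence \eqref{sa} holds with $\max(\|s_c\|_p,\|s_r\|_p)$ in place of $\|s\|_p$. Finally, add $\|d_1\|_p\leq\gamma\Delta$ and let $N\to\infty$, recalling that an $L^p$-bounded martingale converges in $L^p$.
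\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma=2p/\log p$ in Theorem \ref{family}. Since $\log p\leq2\sqrt p$, we have $\gamma\geq\sqrt p\geq1$ and $\sqrt\gamma\,e^{p/(2\gamma)}=\sqrt\gamma\,p^{1/4}\leq\gamma$. This proves the inequality.

Optimality is a commutative fact \cite{JSZ}, and we recall a standard example. Let $n=\lfloor p/\log p\rfloor$, and let $\xi_1,\ldots,\xi_n$ be independent $\{0,1\}$-valued variables with mean $1/n$. Put $d_{k+1}=\xi_k-1/n$ for $1\leq k\leq n$, let all other differences vanish, and use the natural filtration. Then $s_c=s_r\leq1$ and $\Delta^p\leq\sum_k\|d_k\|_2^2\leq1$. On the other hand, $\sum_kd_k=n-1$ with probability $n^{-n}\geq e^{-p}$. Therefore $\|\sum_kd_k\|_p\geq(n-1)/e$, which is of order $p/\log p$.
\end{proof}

\end{document}
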